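\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{mtheorem*}{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem*{define*}{Definition}
\newtheorem*{fact*}{Fact}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\inv}{^{-1}}
\newcommand{\trho}{\tilde\rho}
\DeclareMathOperator{\lcm}{lcm}

\title{Diophantine sets of polynomials over number fields\\ need only four unknowns}
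\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\calR$ be any subring of a number field.
We prove that a subset of $\calR[Z]^k$ is diophantine if and only if it is enumeration reducible to $\calR$,
and that one equation in four unknowns then defines it.
In particular, four unknowns suffice for every recursively enumerable set.
With more unknowns, recursively enumerable sets also have single-fold definitions.
\end{abstract}

\section{Introduction}

Let $\calR$ be a subring of a number field.
Demeyer (\cite{demeyer}) proved that, if $\calR$ is recursive,
the diophantine relations on $\calR[Z]$ are precisely the recursively enumerable (r.e.)\ ones.
Here we bring the number of unknowns down to four, and we remove the hypothesis on $\calR$.

\begin{mtheorem*}
Let $\calR$ be any subring of a number field and let $\calS \subseteq \calR[Z]^k$.
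The following are equivalent:
\begin{enumerate}\setlength{\itemsep}{0em}
\item $\calS$ is diophantine over $\calR[Z]$.
\item $\calS$ is enumeration reducible to $\calR$.
\item $\calS$ has a diophantine definition over $\calR[Z]$ with four unknowns.
\end{enumerate}
If $\calR$ is recursive, the second statement means that $\calS$ is r.e.
\end{mtheorem*}

The model for such results is the theorem of Davis, Putnam, Robinson and Matiyasevich (DPRM, \cite{matiy})
that r.e.\ subsets of $\Z^k$ are diophantine over $\Z$.
Before \cite{demeyer}, it had been carried over to $\Z[Z]$ by Denef (\cite{denef})
and to polynomials over totally real rings of integers by Zahidi (\cite{zahidi}).
Later, Degroote and Demeyer (\cite{degroote}) treated certain infinite algebraic fields of constants,
and Miller and Shlapentokh (\cite{miller}) treated rings of $S$-integers in function fields over number fields.
Recent preprints cover $\Q$ and totally real number fields (\cite{bb-q}, \cite{bb-real})
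and global function fields (\cite{pasten-vidaux}).

Over $\Z$, much work has gone into lowering the number of unknowns.
Matiyasevich showed that nine natural number unknowns suffice (see \cite{jones}),
and Sun (\cite{sun}) reached nine integer unknowns.
According to \cite{sun-q}, Sun and Xie have since reached five.
For recursive $\calR$, Demeyer's theorem and a universal r.e.\ set give some bound over $\calR[Z]$,
depending on $\calR$ and $k$ (see \cite{pasten}).
We know of no explicit value in the literature.

One can also ask for the unknowns to be unique.
Over the natural numbers, this was recently achieved in \cite{openai}.
In \cite{miller}, r.e.\ sets of polynomials over totally real rings of integers
are given definitions with finitely many solutions.
Theorem~\ref{single} gives a unique solution, for all subrings of all number fields,
but with more than four unknowns.

We do not know whether three unknowns suffice in the Main Theorem.
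In section~\ref{sec-fewer} we show that two do not suffice in its uniform version, Theorem~\ref{uniform}.

\subsection{Definitions}

Throughout, $K = \Q(\theta)$ is a number field of degree $\delta$,
where $\theta$ is an algebraic integer, and $\theta = 0$ if $K = \Q$.
We put $\Lambda := \Z[\theta]$.
The letter $\calR$ stands for an integral domain containing $\Lambda$, and $L$ for its fraction field.
In the situation of the Main Theorem we let $K$ be the fraction field of $\calR$.
Every element of $K$ then has a non-zero integer multiple in $\calR$, so we can take $\theta \in \calR$.

\begin{define*}
A \emph{diophantine definition with $n$ unknowns} of $\calS \subseteq \calR[Z]^k$
is a polynomial $P$ over $\calR[Z]$ such that, for all $a \in \calR[Z]^k$,
$$
 a \in \calS \iff (\exists y \in \calR[Z]^n)\big(P(a,y) = 0\big).
$$
It is \emph{single-fold} if $y$ is unique for every $a \in \calS$.
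\end{define*}

We compute in $K$ using the basis $1, \theta, \dots, \theta^{\delta-1}$.
This gives a meaning to r.e.\ subsets of $K[Z]^k$.
The next notion is due to Friedberg and Rogers (\cite{friedberg}).

\begin{define*}
An \emph{enumeration operator} is an r.e.\ set $\calE$ of pairs $(F,c)$,
where $F \in K[Z]^k$ and $c$ is a finite subset of $K$. We write
$$
 \calE(\calR) := \{F \in \calR[Z]^k \mid (F,c) \in \calE \text{ for some } c \subseteq \calR\}.
$$
For $\calR \subseteq K$, the sets $\calE(\calR)$ are called \emph{enumeration reducible to $\calR$}.
\end{define*}

These are the sets which an algorithm can list when it is fed the elements of $\calR$ in any order.
If $\calR \subseteq K$, every diophantine set is of this form:
list the solutions of $P(F,y) = 0$ over $K[Z]$, and let $c$ consist of the coefficients of $y$.

Suppose that $\calR \subseteq K$ is recursive,
that is, its elements can be numbered in such a way that sum and product are computable.
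Given $x \in \calR$, we can search for an integer $n > 0$ and an expression of $nx$ as an element of $\Z[\theta]$.
So the inclusion $\calR \to K$ is computable and $\calR$ is an r.e.\ subset of $K$.
The sets $\calE(\calR)$ are then exactly the r.e.\ subsets of $\calR[Z]^k$.

\subsection{Overview}

What remains of the Main Theorem is the implication from the second statement to the third.
We prove it with a polynomial which does not depend on $\calR$.

\begin{theorem}\label{uniform}
For every enumeration operator $\calE$ there is a polynomial
$P(X_1, \dots, X_k, y_1, \dots, y_4)$ over $\Lambda[Z]$
which is a diophantine definition of $\calE(\calR)$ over $\calR[Z]$
for every integral domain $\calR \supseteq \Lambda$.
\end{theorem}

The place of the Pell equation is taken by a cubic equation of Markoff type,
whose solutions form one orbit of a group $\Gamma$ generated by three involutions.
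Modulo a polynomial of our choice, this action is linear.
Three unknowns can therefore express that some $w \in \Gamma$
satisfies a list of congruences in various representations of $\Gamma$ (section~\ref{sec-cubic}).
A longer list costs no further unknowns.

We use three representations, which are studied in section~\ref{sec-group}.
In the first, the Taylor coefficients of $w$ serve as an arbitrary number of integer unknowns (section~\ref{sec-machine}).
The second records the class of $w$ in a quotient $\Gamma/\calN$.
The third confines the input $X$ to a finite set which depends only on this class.
The fourth unknown passes the class from the second representation to the first,
and it also evaluates $X$ at an integer, which selects one element of the finite set (section~\ref{sec-re}).

Several ingredients are borrowed.
Recognising a polynomial from a divisibility and one value is the method of
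\cite{demeyer}, which builds on \cite{denef} and \cite{zahidi}.
The descent on the cubic is Markoff's; see \cite{conceicao} for his equation over polynomial rings.
Encoding diophantine equations in unipotent matrices is a standard device for matrix reachability problems,
see for example \cite{fijalkow}.
The proof of Theorem~\ref{uniform} quotes only the DPRM theorem and a theorem of Tits on Coxeter groups.

\section{Three reflections}\label{sec-group}

Let $\Gamma := \langle s_1, s_2, s_3 \mid s_1^2 = s_2^2 = s_3^2 = 1 \rangle$
and let $\calN$ be the normal subgroup generated by $(s_1 s_2)^2$.
We write $e_1, e_2, e_3$ for the standard basis,
and $x \cdot y$ and $x \times y$ for the dot and cross products.

\begin{define}
For a triple $\kappa = (\kappa_1, \kappa_2, \kappa_3)$ in a commutative ring, put
$$
 G_\kappa := \begin{pmatrix} 2 & \kappa_3 & \kappa_2 \\ \kappa_3 & 2 & \kappa_1 \\ \kappa_2 & \kappa_1 & 2 \end{pmatrix},
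 \qquad
 \rho_\kappa(s_i)\, x := x - (G_\kappa x)_i \, e_i .
$$
\end{define}

Each $\rho_\kappa(s_i)$ is an involution preserving the bilinear form $x \cdot G_\kappa y$,
so $\rho_\kappa$ is a representation of $\Gamma$.
If $\kappa_3 = 0$, then $\rho_\kappa(s_1)$ and $\rho_\kappa(s_2)$ commute, and $\rho_\kappa$ is trivial on $\calN$.

\subsection{Leading terms}

Let $T$ be the $3 \times 3$ matrix with $0$ on the diagonal and $1$ elsewhere.
Then $\det T = 2$ and $T^2 = G_{(1,1,1)}$. For a triple $\pi$ in a $\Q$-algebra, put
$$
 \trho_\pi(w) := T \, \rho_{(1,1,1) + \pi}(w) \, T\inv .
$$
These matrices preserve the form with Gram matrix $\tilde G_\pi := T\inv G_{(1,1,1)+\pi} T\inv$,
which is the identity matrix $I$ for $\pi = 0$.

Write $\bar w := \trho_0(w)$.
The group $\bar\Gamma$ is finite, since it consists of orthogonal matrices with entries in $\frac12\Z$.
It is generated by the reflections in the columns of $T$.
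These span $\Q^3$ and no two of them are orthogonal, so $\bar\Gamma$ acts irreducibly on $\Q^3$.
The product $\bar s_1 \bar s_2$ is a rotation of order $3$.

Now let $U, V, W$ be variables and let $\frakm$ be the ideal they generate in $\Q[U,V,W]$.
For $D \geq 1$, let $\Gamma_D$ be the normal subgroup of all $w$ with $\trho_{(U,V,W)}(w) \equiv I \pmod{\frakm^D}$.
For $w \in \Gamma_D$, the homogeneous part of degree $D$ of this matrix is skew-symmetric,
because $\tilde G_{(U,V,W)} \equiv I \pmod{\frakm}$.
So that part is the map
$$
 x \mapsto \varphi_D(w) \times x,
$$
where $\varphi_D(w)$ is a triple of forms of degree $D$ with coefficients in $\frac12\Z$.
The map $\varphi_D$ is a homomorphism from $\Gamma_D$ to an additive group, with kernel $\Gamma_{D+1}$.
For $g \in \Gamma$, $v \in \Gamma_1$ and $w \in \Gamma_D$, the commutator $[v,w] = v w v\inv w\inv$ lies in $\Gamma_{D+1}$, and
\begin{equation}\label{phi-rules}
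 \varphi_D(g w g\inv) = \det(\bar g) \, \bar g \, \varphi_D(w),
 \qquad
 \varphi_{D+1}([v,w]) = \varphi_1(v) \times \varphi_D(w).
\end{equation}

\begin{prop}\label{leading}
There is an integer $C \geq 1$ such that, for all $D \geq 1$,
every triple of forms of degree $D$ with coefficients in $C^D \Z$
equals $\varphi_D(w)$ for some $w \in \calN \cap \Gamma_D$.
\end{prop}

\begin{proof}
The matrix $J := \rho_\kappa(s_1 s_2)$ has characteristic polynomial $(x-1)(x^2 - (\kappa_3^2 - 2)x + 1)$.
Hence $J^3 - I = (\kappa_3^2 - 1)(J^2 - J)$.
With $\kappa_3 = 1 + W$, this shows that $(s_1 s_2)^3 \in \Gamma_1$
and that $\varphi_1((s_1 s_2)^3) = W u$ for a non-zero $u \in \Q^3$.
By \eqref{phi-rules} and irreducibility, the vectors $u$ with $Wu \in \varphi_1(\Gamma_1)$ span $\Q^3$.

Let $g := (s_1 s_2)^2$. Since $\bar g \neq I$, we can choose $w \in \Gamma_1$ with $\varphi_1(w) = Wu$ and $\bar g u \neq u$.
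Then $[g,w] \in \calN \cap \Gamma_1$ and $\varphi_1([g,w]) = W(\bar g u - u) \neq 0$.
Conjugating once more, we see that $\varphi_1(\calN \cap \Gamma_1)$ contains a non-zero integer multiple of every $W e_i$.
Starting from $s_2 s_3$ and $s_1 s_3$, we get the same for $U e_i$ and $V e_i$.
This gives a $C$ which works for $D = 1$.
The general case follows by induction from the second formula in \eqref{phi-rules},
since every $e_i$ is the cross product of the other two.
\end{proof}

\subsection{Polynomials attached to a group element}

For $w \in \Gamma$, define two elements of $\Z[Z]$ of degree at most $2$:
$$
 z_w := (1, Z, Z^2) \cdot \rho_{(-2,-2,0)}(w) \, (2,2,3),
 \qquad
 z^*_w := (1, Z, Z^2) \cdot \rho_{(-2,-2,-2)}(w) \, (1,1,1).
$$

\begin{lemma}\label{faithful}
We have $z_v = z_w$ if and only if $v\calN = w\calN$, and $z^*_v = z^*_w$ if and only if $v = w$.
\end{lemma}

\begin{proof}
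The two representations are the geometric representations of the Coxeter groups $\Gamma/\calN$ and $\Gamma$,
with simple roots $e_1, e_2, e_3$.
By Tits' theorem (\cite{humphreys}, section~5.13),
only the identity of a Coxeter group fixes a linear form which is positive on all simple roots.
Let $p$ be $(2,2,3)$ or $(1,1,1)$ respectively.
An element fixing $p$ also fixes the linear form $x \mapsto -p \cdot G_\kappa x$,
and in both cases this form takes the value $2$ on every $e_i$.
\end{proof}

Finally, let $\xi_w \in \Z[Z, (1+Z^2)\inv]$ be given by
$$
 \xi_w := e_3 \cdot \rho_{\varepsilon}(w) \, e_1,
 \qquad\text{where}\quad
 \varepsilon := \frac{1}{1+Z^2} \, (4Z, \; 2 - 2Z^2, \; 0).
$$
It depends only on $w\calN$.

\begin{prop}\label{multiple}
Let $D \geq 1$ and let $H \in K[Z]$ be coprime to $1 + Z^2$.
Then there is a $v \in \Gamma_D$ such that $\xi_v$ is non-zero and divisible by $H$ in $K[Z, (1+Z^2)\inv]$.
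\end{prop}

\begin{proof}
The vector $n := \frac12(\varepsilon_2, \varepsilon_1)$ satisfies $n \cdot n = 1$.
On $\Q(Z)^3$ we use the coordinates $y := (x_1, x_2) + x_3 n$ and $x_3$.
Under $\rho_\varepsilon$, the generators $s_1$ and $s_2$ change the sign of $y_1$ and $y_2$ respectively, while
$$
 s_3 : (y, x_3) \mapsto \big(y - 2(n \cdot y)n, \; x_3 - 2\, n \cdot y\big).
$$
So every $g \in \Gamma$ acts on $y$ by an orthogonal matrix $O_g$ and adds a linear form in $y$ to $x_3$.
For $u \in \Q(Z)^2$, let $\tau_u(y, x_3) := (y, x_3 + u \cdot y)$.
Conjugation by $g$ sends $\tau_u$ to $\tau_{O_g u}$, and $(s_3 s_1 s_2)^2$ acts as $\tau_{4n}$.
If $v$ acts as $\tau_u$, then $\xi_v = u_1$.

Let $\calV_D$ be the group of all $u$ with $\tau_u \in \rho_\varepsilon(\Gamma_D)$.
It is stable under every $O_g$.
Since $\Gamma_1$ has finite index, $\calV_1 \neq 0$.
The rotation $O := O_{s_1 s_3}$ has the non-constant trace $\sigma := \varepsilon_2^2 - 2$,
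so $O^3 - I$ is invertible over $\Q(Z)$.
Taking commutators with $(s_1 s_3)^3 \in \Gamma_1$, we get $(O^3 - I)\calV_j \subseteq \calV_{j+1}$ for all $j$.
Hence $\calV_D \neq 0$.
The off-diagonal entries of $O$ are non-zero, so $\calV_D$ contains a vector $u$ with $u_1 \neq 0$.

Since $O + O\inv = \sigma I$, the group $\calV_D$ is a $\Z[\sigma]$-module.
The ring $K[Z, (1+Z^2)\inv]/(H)$ has finite dimension over $\Q$,
so $H$ divides $f(\sigma)$ for some non-zero polynomial $f$ over $\Z$.
As $f(\sigma) \neq 0$, we can take a $v \in \Gamma_D$ which acts as $\tau_{f(\sigma)u}$.
\end{proof}

\section{Defining congruences with three unknowns}\label{sec-cubic}

In this section and the next, $A := \Lambda[Z, X_1, \dots, X_k]$ and $A_K := K[Z, X_1, \dots, X_k]$.
For $a \in \calR[Z]^k$, the substitution $X = a$ maps $A$ to $\calR[Z]$ and $A_K$ to $L[Z]$.
We write it as $f \mapsto f(a)$. The degree of $0$ is $-\infty$.

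\subsection{Bounding degrees and coding tuples}

For every $k \geq 1$, define
$$
 N(X) := 1 + Z + \sum_{j=1}^k Z^{j+1} X_j^{k+1},
 \qquad
 \langle X \rangle := N(X)^{k+1} + \sum_{j=1}^k X_j N(X)^{j-1}.
$$

\begin{lemma}\label{pairing}
For $a \in L[Z]^k$ we have $\deg N(a) > \max(0, \deg a_1, \dots, \deg a_k)$.
The map $a \mapsto \langle a \rangle$ is injective on $L[Z]^k$.
\end{lemma}

\begin{proof}
The degrees of $1+Z$ and of the non-zero terms $Z^{j+1} a_j^{k+1}$ are distinct modulo $k+1$.
This gives the first statement.

Suppose that $\langle a \rangle = \langle a' \rangle$.
Then $N(a)$ and $N(a')$ have the same degree $n$, and
$$
 N(a)^{k+1} - N(a')^{k+1} = \prod_{\zeta^{k+1} = 1} \big(N(a) - \zeta N(a')\big)
$$
has degree less than $kn$.
At least $k$ of the factors have degree $n$, so some factor is zero.
Putting $Z = 0$ in it, we find $\zeta = 1$.
Now $a = a'$, by uniqueness of the expansion in base $N(a)$.
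\end{proof}

\subsection{A cubic equation of Markoff type}

For triples $\kappa, \gamma$ and an element $\eta$, consider
\begin{equation}\label{cubic}
 f(x) := x_1^2 + x_2^2 + x_3^2 + \kappa_1 x_2 x_3 + \kappa_2 x_1 x_3 + \kappa_3 x_1 x_2 + \gamma \cdot x + \eta\, x_1 x_2 x_3 .
\end{equation}
This polynomial is monic and quadratic in each $x_i$.
Exchanging the two roots gives an action of $\Gamma$ on the zeros of $f$:
\begin{equation}\label{vieta}
 s_i * x := x - \Big((G_\kappa x)_i + \gamma_i + \eta \prod_{j \neq i} x_j\Big) e_i .
\end{equation}

\begin{lemma}\label{descent}
Suppose that the coefficients of $f$ lie in $L[Z]$ and that
$\deg \eta > \deg \kappa_i > \max(0, \deg \gamma_j)$ for all $i$ and $j$.
Then the zeros of $f$ in $L[Z]^3$ are exactly the points $w * 0$ with $w \in \Gamma$.
\end{lemma}

\begin{proof}
Let $x \neq 0$ be a zero of $f$, and put $d_i := \deg x_i$.
By symmetry we may assume $d_1 \geq d_2 \geq d_3$.
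It suffices to show that $s_1$ lowers $d_1$, since such steps must end at $0$.
Write $f = x_1^2 + S x_1 + S'$ with
$$
 S = \eta x_2 x_3 + \kappa_3 x_2 + \kappa_2 x_3 + \gamma_1,
 \qquad
 S' = x_2^2 + x_3^2 + \kappa_1 x_2 x_3 + \gamma_2 x_2 + \gamma_3 x_3 .
$$
Then $s_1$ replaces $x_1$ by $x_1' = -x_1 - S$, and $x_1 x_1' = S'$.

If $x_2 = 0$, then $S' = 0$ and $x_1' = 0$. So assume that $x_2 \neq 0$.
If $x_3 = 0$, then $\deg S = \deg \kappa_3 + d_2$ and $\deg S' < \deg \kappa_3 + 2 d_2$.
If $x_3 \neq 0$, then $\deg S = \deg \eta + d_2 + d_3$ and $\deg S' < \deg \eta + 2 d_2$.
In both cases $\deg S' < \deg S + d_1$, hence $\deg x_1' < \deg S$.
From $x_1 + x_1' = -S$ we conclude that $d_1 = \deg S > \deg x_1'$.
\end{proof}

\subsection{Conditions}

\begin{define}
A \emph{modulus} is a product $Z^n m_0$ with $n \geq 0$ and $m_0 \in 1 + ZA$.
A \emph{condition} is a congruence
\begin{equation}\label{condition}
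 \ell \cdot \rho_\kappa(w)\, p \equiv \lambda \pmod{m}
\end{equation}
on $w \in \Gamma$, where $m$ is a modulus, $\kappa \in A^3$, $\lambda \in A_K$ and $\ell, p \in A_K^3$.
We require $\ell$ to be congruent modulo $m$ to the last row of a product of elementary matrices in $\mathrm{SL}_3(A_K)$.
We say that $w$ \emph{satisfies the condition at} $a \in \calR[Z]^k$
if \eqref{condition} holds in $L[Z]$ after substituting $X = a$.
\end{define}

A modulus never vanishes at $a$.
The requirement on $\ell$ is met whenever $\ell \cdot u$ is invertible modulo $m$ for some $u \in \Q^3$.
Indeed, elementary operations over $\Q$ then make one entry of $\ell$ invertible,
and further elementary operations modulo $m$ lead to $(0,0,1)$.
In particular, if $\pi \in A^3$ and some entry of $\ell$ is invertible modulo $m$,
then $\ell \cdot \trho_\pi(w) p \equiv \lambda \pmod m$ is a condition.

\begin{lemma}\label{conjunction}
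If the moduli $m$ and $m'$ of two conditions generate the unit ideal of $A$,
then their conjunction is equivalent to a condition with modulus $mm'$.
\end{lemma}

\begin{proof}
Apply the Chinese Remainder Theorem to $\kappa$ in $A$, and to $\ell$, $p$ and $\lambda$ in $A_K$.
The elementary matrices for the first condition can be chosen congruent to $I$ modulo $m'$,
and those for the second congruent to $I$ modulo $m$.
The product of all of them then has the new $\ell$ as its last row modulo $mm'$.
\end{proof}

\begin{prop}\label{three}
For every condition $\calC$ there is a polynomial $P \in A[y_1, y_2, y_3]$ such that,
for all $\calR$ and all $a \in \calR[Z]^k$,
$$
 (\exists y \in \calR[Z]^3)\big(P(a,y) = 0\big) \iff \text{some $w \in \Gamma$ satisfies $\calC$ at $a$.}
$$
If $w$ is unique, then so is $y$.
\end{prop}

\begin{proof}
Let $\calC$ be \eqref{condition}.
After multiplying $p$ and $\lambda$ by a positive integer, we have $p \in A^3$.
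Put $\gamma := G_\kappa p$ and $N_0 := N(\kappa_1, \kappa_2, \kappa_3, \gamma_1, \gamma_2, \gamma_3)$.
Let $f$ be the polynomial \eqref{cubic} with this $\gamma$, with $\eta := Z m N_0$,
and with $\kappa_i + m N_0$ in place of $\kappa_i$.
By Lemma~\ref{pairing}, the hypothesis of Lemma~\ref{descent} holds at every $a$.
So the zeros of $f$ at $a$ in $L[Z]^3$ are the points $w * 0$, and these lie in $\calR[Z]^3$.
Modulo $m$, formula \eqref{vieta} reads $s_i * x + p \equiv \rho_\kappa(s_i)(x + p)$.
Therefore $w * 0 \equiv \rho_\kappa(w) p - p$, and $w$ satisfies $\calC$ if and only if $x = w * 0$ satisfies
\begin{equation}\label{linear}
 \ell \cdot x \equiv \lambda' \pmod{m}, \qquad \lambda' := \lambda - \ell \cdot p.
\end{equation}

We may assume that $\ell$ is the last row of a matrix $Q \in \mathrm{SL}_3(A_K)$.
Take an integer $n > 0$ such that $nQ$ and $n\lambda'$ are defined over $A$, and change variables by
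$$
 n Q x = (y_1, \; y_2, \; n\lambda' + m y_3).
$$
This expresses $x$ as a polynomial in $y$ over $A_K$.
Let $P$ be $f(x)$, multiplied by a positive integer to clear denominators.

A zero $y$ of $P$ at $a$ gives a zero $x \in L[Z]^3$ of $f$ satisfying \eqref{linear}, and $x$ determines $y$.
Conversely, let $x = w * 0$ satisfy \eqref{linear}.
The corresponding $y$ lies in $L[Z]^3$, and $y_1$, $y_2$ and $m(a) y_3$ lie in $\calR[Z]$.
Since $m(a)$ is a power of $Z$ times a unit of $\calR[[Z]]$, also $y_3 \in \calR[Z]$.
\end{proof}

\section{Defining relations of bounded degree}\label{sec-machine}

We now build a condition which makes the coefficients of $\varphi_D(w)$ solve a given system of equations over $\Z$.
We first list the properties of $\varphi_D(w)$ which conditions can detect.

\subsection{Tests}

For $w \in \Gamma_D$, $h \in A$, $\pi \in A^3$ and $p \in A_K^3$, the definition of $\varphi_D$ gives
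\begin{equation}\label{expand}
 \trho_{h\pi}(w) p - p \equiv h^D \, \varphi_D(w)(\pi) \times p \pmod{h^{D+1}}.
\end{equation}

\begin{lemma}\label{lin-test}
Let $D \geq 1$, $h \in 1 + ZA$, $\pi \in A^3$ and $\lambda \in A_K$, and let $u \in A_K^3$ have an entry equal to $1$.
There is a condition with modulus $h^{D+1}$ which, for $w \in \Gamma_D$ and at every $a$, is equivalent to
$u \cdot \varphi_D(w)(\pi) \equiv \lambda \pmod{h}$.
\end{lemma}

\begin{proof}
By cyclic symmetry, assume that $u_3 = 1$.
Then $u = p \times \ell$ for $p := (1, 0, -u_1)$ and $\ell := (0, 1, -u_2)$.
By \eqref{expand}, we can take
$\ell \cdot \trho_{h\pi}(w) p \equiv \ell \cdot p + h^D \lambda \pmod{h^{D+1}}$.
\end{proof}

A \emph{test} is a condition which does not involve $X$ and whose modulus is a power of $1 + Z^2$.
For $w \in \Gamma_D$, we write $\phi = (\phi_1, \phi_2, \phi_3)$ for $\varphi_D(w)(U,V,1)$.
This is a triple of polynomials in $\frac12\Z[U,V]$.

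\begin{lemma}\label{tests}
Fix $D \geq 1$. The property $w \in \Gamma_D$ is equivalent to a finite conjunction of tests.
For $w \in \Gamma_D$, the same holds for each of the following:
\begin{enumerate}\setlength{\itemsep}{0em}
\item $u \cdot \phi(\alpha, \beta) = \lambda$, for given $\alpha, \beta \in \Lambda$, $\lambda \in K$ and non-zero $u \in K^3$.
\item $\deg_U \phi_l \leq d$, or $\deg_V \phi_l \leq d$, for given $l$ and $0 \leq d < D$.
\item $\phi_3(i,j) = 0$ and $\phi_1(i,j) = f(\phi_2(i,j))$, for given $i, j \in \Z$ and a given polynomial $f$ over $\Q$ of degree at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h := 1 + Z^2$.
For $\pi \in \Z^3$, the congruence $\trho_{h\pi}(w) \equiv I \pmod{h^D}$ consists of nine tests.
It says that the homogeneous parts of $\trho_{(U,V,W)}(w) - I$ of degree less than $D$ vanish at $\pi$.
Imposing it for $\pi = (i,j,1)$ with $0 \leq i, j < D$ expresses that $w \in \Gamma_D$.

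For the first property, scale $u$ and apply Lemma~\ref{lin-test} with $\pi = (\alpha, \beta, 1)$.

For the second, write $\phi_l = \sum_n c_n(V) U^n$.
The $l$-th entry of $\varphi_D(w)(1, jh, h)$ is $\sum_n c_n(j) h^{D-n}$.
It is divisible by $h^{D-d}$ if and only if $c_n(j) = 0$ for all $n > d$.
So we apply Lemma~\ref{lin-test}, with $h^{D-d}$ in place of $h$, for $j = 0, \dots, D$.
The degree in $V$ is treated in the same way.

For the third, write $f(t) = c_2 t^2 + c_1 t + c_0$ and abbreviate $\phi_l(i,j)$ to $\phi_l$.
By the first property, we may assume that $c_2 \neq 0$ and that $\phi_3 = 0$ is already imposed.
Let $\pi := (i,j,1)$, $p := (0,1,Z)$ and $x := \trho_{h\pi}(w) p - p$.
By \eqref{expand},
$$
 x \equiv h^D (Z\phi_2, \; -Z\phi_1, \; \phi_1) \pmod{h^{D+1}}.
$$
Since $\trho_{h\pi}(w)$ preserves $\tilde G_{h\pi}$, which is congruent to $I$ modulo $h$, we have
$$
 2\, (\tilde G_{h\pi} p) \cdot x = -x \cdot \tilde G_{h\pi} x \equiv h^{2D} \phi_2^2 \pmod{h^{2D+1}}.
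$$
For $\ell := 2 c_2 \tilde G_{h\pi} p - h^D (c_1 Z, 0, 1)$, it follows that
$$
 \ell \cdot x + c_0 h^{2D} \equiv h^{2D} \big(f(\phi_2) - \phi_1\big) \pmod{h^{2D+1}}.
$$
The second entry of $\ell$ is $2c_2$ modulo $h$, hence invertible modulo $h^{2D+1}$.
So the vanishing of the left hand side is a test.
\end{proof}

\begin{lemma}\label{merge}
Let $m$ be a modulus. A finite conjunction of tests is equivalent, at every $a$,
to one condition whose modulus is congruent to $1$ modulo $m$.
\end{lemma}

\begin{proof}
Let $m'$ be any modulus and put $g := Zm'$. Then $g(a)$ is never constant.
Division with remainder shows that $F \in K[Z]$ is divisible by $(1+Z^2)^n$
if and only if $F(g(a))$ is divisible by $(1 + g(a)^2)^n$ in $L[Z]$.
So substituting $g$ for $Z$ turns a test into an equivalent condition,
whose modulus is congruent to $1$ modulo $m'$.
We do this for the tests one after another,
taking for $m'$ the product of $m$ and the moduli obtained so far.
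Then we apply Lemma~\ref{conjunction}.
\end{proof}

\subsection{Simulating equations over $\Z$}

\begin{prop}\label{machine}
Let $\calT$ be an r.e.\ set of pairs $(B,b) \in K[Z] \times K$ in which $\deg B$ is bounded.
Let $E_0, E_1 \in A$ and let $m$ be a modulus.
Then there exist $D \geq 1$ and a condition $\calC$, with modulus congruent to $1$ modulo $m$,
such that for all $\calR$ and all $a \in \calR[Z]^k$ the following are equivalent:
\begin{enumerate}\setlength{\itemsep}{0em}
\item $B = b E_0(a) + E_1(a)$ for some $(B,b) \in \calT$.
\item Some $w \in \Gamma$ satisfies $\calC$ at $a$.
\item There is a $w_0 \in \calN$ such that all elements of $w_0 \Gamma_{D+1}$ satisfy $\calC$ at $a$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: normalisation.}
Replace each pair $(B,b)$ by the least positive integer multiple of $Z(Z+1)B + b(Z+1) - Z$ which lies in $\Lambda[Z]$.
Replace $E_0$ by $Z(Z+1)E_0 + Z + 1$ and $E_1$ by $Z(Z+1)E_1 - Z$.
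Now $\calT$ is an r.e.\ set of polynomials in $\Lambda[Z]$, of degree at most $d$ say,
and the first statement becomes
\begin{equation}\label{relation}
 B - B(0) E_0(a) - B(-1) E_1(a) = 0 \quad\text{for some } B \in \calT.
\end{equation}

\emph{Step 2: a system over $\Z$.}
Every $B \in \calT$ equals $\beta(Z, \theta)$ for a unique $\beta \in \Z[U,V]$ with $\deg_U \beta \leq d$ and $\deg_V \beta < \delta$.
For $1 \leq j \leq (d+1)\delta$, put $u_j := -\lfloor (j-1)/\delta \rfloor$.
Each of the lines $U = 0, -1, \dots, -d$ contains $\delta$ of the points $(u_j, j)$.
So a polynomial with these degree bounds is determined by its values at these points.
We call the tuple of values $\beta(u_j, j)$ the \emph{code} of $B$.

The codes form an r.e.\ set.
By the DPRM theorem, they are exactly the initial segments of length $(d+1)\delta$ of the integer solutions of a system
\begin{equation}\label{system}
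 \sum_{j=1}^q f_{ij}(t_j) = 0 \qquad (1 \leq i \leq r),
\end{equation}
where the $f_{ij}$ are polynomials over $\Z$ of degree at most $2$.
To reach this shape, name all intermediate results and use $2tt' = (t+t')^2 - t^2 - t'^2$.
Let $\mu$ be the minimal polynomial of $\theta$, which has no positive integer root.
With $C$ as in Proposition~\ref{leading}, put
$$
 D := q + r + d + \delta, \qquad M := C^D \, q! \, \lcm\big(\mu(1), \dots, \mu(q)\big).
$$

We can arrange that \emph{every solution of \eqref{system} in $\frac{1}{2M}\Z^q$ is integral}.
For each unknown $t$, add $n$ unknowns and $n$ equations which give them the values $t^2, t^4, \dots, t^{2^n}$.
Then $q$, $r$ and $D$ are $O(n)$, and so is the largest exponent of a prime in $2M$.
For large $n$ this exponent is less than $2^n$, and then $t^{2^n} \in \frac{1}{2M}\Z$ forces $t \in \Z$.

\emph{Step 3: the tests.}
Put $\Pi(U) := \prod_{i=1}^r (U - i)$, $\Omega(V) := \prod_{j=1}^q (V - j)$ and $\Psi := \mu\,\Omega$.
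We require that $w \in \Gamma_D$ and that $\phi$ satisfies the following:
\begin{enumerate}\setlength{\itemsep}{0em}
\item[(a)] $\deg_U \phi_1 \leq r$, \ $\deg_V \phi_1 \leq q + \delta - 2$, \ $\deg_U \phi_2 \leq 0$,
 \ $\deg_U \phi_3 \leq r + d$, \ $\deg_V \phi_3 < \delta$.
\item[(b)] $\phi_1(i, \theta) = 0$ for $1 \leq i \leq r$.
\item[(c)] $\phi_3(i,j) = 0$ and $\phi_1(i,j) = C^D r! \, \Psi'(j) \, f_{ij}\big(\phi_2(i,j)/M\big)$
 for $1 \leq i \leq r$, $1 \leq j \leq q$.
\item[(d)] $\phi_3(u_j, j) = \Pi(u_j) \, \phi_2(u_j, j)$ for $1 \leq j \leq (d+1)\delta$.
\item[(e)] $\Pi(0) \, \phi_2(0, \theta) = \Omega(\theta) \, \phi_3(0, \theta)$ and $\phi_1(-1, \theta) = \phi_3(-1, \theta)$.
\end{enumerate}
By Lemma~\ref{tests}, this is a finite conjunction of tests.
We claim that it implies
\begin{equation}\label{display}
 \phi(Z, \theta) = M \big( \Pi(Z) B(-1), \;\; \Omega(\theta) B(0), \;\; \Pi(Z) B(Z) \big)
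\end{equation}
for some $B \in \calT$.

By (a), $\phi_2$ depends only on $V$. Put $t_j := \phi_2(0,j)/M \in \frac{1}{2M}\Z$.
For $1 \leq i \leq r$, the polynomial $\phi_1(i,V)$ has rational coefficients,
so by (b) it vanishes at all roots of $\mu$.
Its degree is at most $\deg \Psi - 2$, so the residues of $\phi_1(i,V)/\Psi(V)$ add up to zero:
$$
 \sum_{j=1}^q \frac{\phi_1(i,j)}{\Psi'(j)} = 0.
$$
By (c), this says that $(t_j)$ solves \eqref{system}.
Hence $(t_j)$ is integral and begins with the code of some $B = \beta(Z,\theta)$ in $\calT$.

Since $q \geq \delta$, (a) and (c) give $\phi_3(i,V) = 0$ for $1 \leq i \leq r$.
So $\phi_3/(M\Pi)$ is a polynomial with the same degree bounds as $\beta$.
By (d), its value at $(u_j, j)$ is $t_j$, so it equals $\beta$.
This gives the third entry of \eqref{display}.
By (a) and (b), $\phi_1(Z,\theta)$ is a constant multiple of $\Pi(Z)$ and $\phi_2(Z,\theta)$ is constant.
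The two constants are determined by (e), and the claim follows.

\emph{Step 4: every $B \in \calT$ occurs.}
Given $B = \beta(Z,\theta) \in \calT$, extend its code to an integer solution $(t_j)$ of \eqref{system}, and put
\begin{align*}
 \phi_1 &:= C^D r! \sum_{i=1}^r \frac{\Pi(U)}{\Pi'(i)(U-i)} \sum_{j=1}^q f_{ij}(t_j) \frac{\Psi(V)}{V-j} \;+\; M\, \Pi(U)\, \beta(-1, V), \\
 \phi_2 &:= M \sum_{j=1}^q t_j \frac{\Psi(V)}{\Psi'(j)(V-j)} \;+\; M\, \Omega(V)\, \beta(0, V), \\
 \phi_3 &:= M\, \Pi(U)\, \beta(U,V).
\end{align*}
By \eqref{system}, the coefficient of $V^{q+\delta-1}$ in $\phi_1$ vanishes, so (a) holds.
Substitution gives (b)--(e) and \eqref{display}.
The total degrees are at most $D$.
All coefficients lie in $C^D\Z$, because $\Pi'(i)$ divides $r!$ and $\Psi'(j) = \mu(j)\Omega'(j)$ divides $\mu(j)\, q!$.
By Proposition~\ref{leading}, this triple comes from some $w_0 \in \calN \cap \Gamma_D$,
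and then from every element of $w_0\Gamma_{D+1}$.

\emph{Step 5: the condition.}
By Lemma~\ref{merge}, the tests of Step 3 form one condition with a modulus $m' \equiv 1 \pmod m$.
Now apply Lemma~\ref{lin-test} with $\lambda := 0$ and
$$
 h := 1 + Z^{r+d+1} m m' N(E_0, E_1), \quad
 \pi := (Z, \theta, 1), \quad
 u := \Big({-E_1}, \; -\frac{\Pi(Z) E_0}{\Omega(\theta)}, \; 1\Big).
$$
Let $\calC$ be the conjunction of the two conditions, as in Lemma~\ref{conjunction}.
When \eqref{display} holds, the second condition says that $h(a)$ divides
$$
 M \, \Pi(Z) \big( B - B(0) E_0(a) - B(-1) E_1(a) \big).
$$
By Lemma~\ref{pairing}, this polynomial has smaller degree than $h(a)$,
so it is divisible by $h(a)$ if and only if it is zero.
Thus Step 3 shows that the second statement of the proposition implies \eqref{relation},
and Step 4 shows that \eqref{relation} implies the third statement.
The third clearly implies the second.
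\end{proof}

\section{Recursively enumerable sets}\label{sec-re}

To pass to polynomials of unbounded degree, we describe each of them by a group element and one value.
Put
$$
 H(X) := 1 + Z(1+Z^2)X.
$$
This is a modulus, and $-ZX$ is an inverse of $1+Z^2$ modulo $H(X)$.
Therefore
\begin{equation}\label{cond-xi}
 \xi_w \equiv 0 \pmod{H(X)}
\end{equation}
is a condition, with $\kappa = -ZX\,(4Z, 2 - 2Z^2, 0)$, $\ell = e_3$ and $p = e_1$.

Let $v \in \Gamma$ with $\xi_v \neq 0$.
Let $\Delta(v)$ be the set of all $F \in \overline{K}[Z]$ such that $H(F)$ divides the numerator of $\xi_v$.
Since $H(F)$ has constant term $1$ and determines $F$, this set is finite and can be computed from $v$.

\begin{define}
Let $v \in \Gamma$ and let $b$ be a positive integer.
We say that $(v,b)$ \emph{isolates} $F \in K[Z]$ if $\xi_v \neq 0$, $F \in \Delta(v)$,
and no other element of $\Delta(v)$ takes the value $F(b)$ at $b$.
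\end{define}

This relation between $v$, $b$ and $F$ is decidable.

\begin{lemma}\label{isolate}
Let $F \in K[Z]$.
\begin{enumerate}\setlength{\itemsep}{0em}
\item For every $D \geq 1$, some pair $(v,b)$ with $v \in \Gamma_D$ isolates $F$.
\item Suppose that $(v,b)$ isolates $F$, that $v$ satisfies \eqref{cond-xi} at $a \in \calR[Z]$, and that $a(b) = F(b)$. Then $a = F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, take $v$ from Proposition~\ref{multiple}, applied to $H(F)$.
Since $\Delta(v)$ is finite, all large $b$ will do.
In the second part, $H(a)$ has constant term $1$ and divides a non-zero polynomial over $\Q$.
So the coefficients of $a$ are algebraic.
After embedding them in $\overline{K}$ over $K$, we have $a \in \Delta(v)$, hence $a = F$.
\end{proof}

\subsection{Four unknowns}

\begin{proof}[Proof of Theorem~\ref{uniform}]
We may assume that $k = 1$.
Indeed, by Lemma~\ref{pairing} it suffices to treat the operator $\{(\langle F \rangle, c) \mid (F,c) \in \calE\}$
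and to substitute $\langle X \rangle$ in the resulting polynomial.

A finite set $c \subseteq K$ generates a free abelian group of rank at most $\delta$.
We can compute a basis, and $c \subseteq \calR$ if and only if this basis lies in $\calR$.
Taking the basis as coefficients, we may suppose that in each pair $(F,c) \in \calE$
the entry $c$ is a polynomial in $K[Z]$ of degree less than $\delta$,
and that the requirement on it is $c \in \calR[Z]$.

We work in $A = \Lambda[Z, X, Y]$, where $Y$ will be the fourth unknown.
Let $\calT$ be the set of all pairs
$$
 \Big( F(b) Z^{\delta+3} - (Z-b)(z_v + Z^3 c), \;\; b \Big)
$$
where $(F,c) \in \calE$ and $(v,b)$ isolates $F$.
This set is r.e., and the degrees are at most $\delta + 3$.
Put $E_0 := Y$ and $E_1 := Z^{\delta+3} X - ZY$.
For the pair above, the relation $B = bE_0 + E_1$ reads
\begin{equation}\label{link}
 (Z - b)\,(Y - z_v - Z^3 c) = Z^{\delta+3} \big(X - F(b)\big).
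\end{equation}
Apply Proposition~\ref{machine} with $m := Z^3 H(X)$ to get an integer $D$ and a condition $\calC$.
Consider $\calC$ together with \eqref{cond-xi} and the condition
\begin{equation}\label{cond-z}
 z_w \equiv Y \pmod{Z^3}.
\end{equation}
The three moduli are pairwise comaximal in $A$.
By Lemma~\ref{conjunction} and Proposition~\ref{three},
there is a polynomial $P(X, Y, y_1, y_2, y_3)$ over $\Lambda[Z]$ which, for given $X, Y \in \calR[Z]$,
has a zero over $\calR[Z]$ if and only if some $w$ satisfies all three conditions.
We claim that $P$ defines $\calE(\calR)$, with unknowns $Y, y_1, y_2, y_3$.

Suppose that $w$ satisfies the three conditions at $X, Y \in \calR[Z]$.
Because of $\calC$, equation \eqref{link} holds for some $(F,c) \in \calE$ and some $(v,b)$ isolating $F$.
Since $b \neq 0$, it gives
$$
 X(b) = F(b) \qquad\text{and}\qquad Y \equiv z_v + Z^3 c \pmod{Z^{\delta+3}}.
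$$
So the coefficients of $c$ occur among those of $Y$, and $c \in \calR[Z]$.
By \eqref{cond-z} we have $z_w = z_v$, hence $w\calN = v\calN$ by Lemma~\ref{faithful}.
Then $\xi_v = \xi_w$, so $v$ satisfies \eqref{cond-xi}.
Lemma~\ref{isolate} gives $X = F$, and therefore $X \in \calE(\calR)$.

Conversely, let $X = F$, where $(F,c) \in \calE$ and $F, c \in \calR[Z]$.
By Lemma~\ref{isolate}, some $(v,b)$ with $v \in \Gamma_{D+1}$ isolates $F$.
The polynomial
$$
 Y := z_v + Z^3 c + Z^{\delta+3} \, \frac{F - F(b)}{Z - b}
$$
lies in $\calR[Z]$ and satisfies \eqref{link}.
By Proposition~\ref{machine}, there is a $w_0 \in \calN$ such that $w := w_0 v$ satisfies $\calC$.
Since $w\calN = v\calN$, we have $\xi_w = \xi_v$ and $z_w = z_v$.
So $w$ also satisfies \eqref{cond-xi} and \eqref{cond-z}.
\end{proof}

This completes the proof of the Main Theorem.

\subsection{Single-fold definitions}

Miller and Shlapentokh (\cite{miller}, section~4) proved that,
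for every integral domain $\calR$ of characteristic zero,
every r.e.\ subset of $\Z$ has a single-fold diophantine definition over $\calR[Z]$.
The same follows for r.e.\ subsets of $\Z^n$, using an injective polynomial map $\Z^n \to \Z$.
We extend this to sets of polynomials.

\begin{theorem}\label{single}
Let $\calS \subseteq K[Z]^k$ be r.e.\ and let $\calR \supseteq \Lambda$ be an integral domain.
Then $\calS \cap \calR[Z]^k$ has a single-fold diophantine definition over $\calR[Z]$.
\end{theorem}

\begin{proof}
As before, we may assume that $k = 1$.
For $F \in \calS$, let $(v,b)$ be the first pair which isolates $F$, in a fixed effective enumeration.
Write $z^*_v = t_0 + t_1 Z + t_2 Z^2$ and $nF(b) = \sum_{i < \delta} c_i \theta^i$
with integers $t_i$, $c_i$ and with $n > 0$ minimal.
The tuples $(t_0, t_1, t_2, b, n, c_0, \dots, c_{\delta-1})$ obtained in this way form an r.e.\ set $\calT \subseteq \Z^{\delta+5}$.
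For $X \in \calR[Z]$, we ask for a tuple in $\calT$, a $Y \in \calR[Z]$ and a $w \in \Gamma$ such that
$$
 nX - \sum_i c_i \theta^i = n(Z-b)Y, \quad
 z^*_w \equiv t_0 + t_1 Z + t_2 Z^2 \pmod{Z^3}, \quad
 \xi_w \equiv 0 \pmod{H(X)}.
$$
If $X \in \calS$, this is possible.
Conversely, consider any solution, and let its tuple come from $F$ and $(v,b)$.
Then $w = v$ by Lemma~\ref{faithful}, and $X = F$ by Lemma~\ref{isolate}.
So $X \in \calS$, and $X$ determines the tuple, $Y$ and $w$.

Membership of $\calT$ has a single-fold definition by \cite{miller}.
By Lemma~\ref{conjunction} and Proposition~\ref{three}, with $X, t_0, t_1, t_2$ as parameters,
we can replace $w$ by three unknowns, which are again unique.
Finally, two equations $f = g = 0$ are equivalent to the single equation $f^2 - Zg^2 = 0$.
\end{proof}

\subsection{Fewer unknowns}\label{sec-fewer}

Our method needs the unknown $Y$.
If a condition has modulus $m$ and $a \equiv a' \pmod{m(a')}$, then $m(a')$ divides $m(a)$,
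and every $w$ which satisfies the condition at $a$ also satisfies it at $a'$.
Taking $a' = Z$ and $a = Z + Z^n m(a')$, we see that Proposition~\ref{three} alone
cannot define the polynomials of even degree.
This does not exclude other equations in three unknowns.

Two unknowns can be excluded in Theorem~\ref{uniform},
using the effective theorems of Siegel and Mordell type for function fields. We quote these in the following form.

\begin{fact*}
Consider an absolutely irreducible affine plane curve over $\Qbar(Z)$,
whose smooth projective model has genus $g$ and $s$ geometric points at infinity.
If $g \geq 1$ or $s \geq 3$, then one can compute a bound for the degrees of its points in $\Qbar[Z]^2$.
\end{fact*}

For $g \leq 1$, see \cite{mason}, chapters IV and V.
For non-isotrivial curves with $g \geq 2$, this follows from the explicit height bounds in \cite{szpiro} or \cite{esnault}.
An isotrivial curve with $g \geq 2$ becomes constant over a finite extension, and there the Riemann--Hurwitz formula gives the bound.
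The following consequence is probably familiar to experts.

\begin{prop}\label{two}
It is decidable whether an equation in two unknowns over $\Qbar[Z]$ has a solution in $\Qbar[Z]$.
Hence Theorem~\ref{uniform} is false with two unknowns in place of four.
\end{prop}

\begin{proof}
The second statement follows from the first by taking $\calR = \Qbar$ and a non-recursive r.e.\ set of integers.

The existence of a solution $(x,y)$ of degree below a given bound is decidable, by elimination over $\Qbar$.
A component which is not defined over $\Qbar(Z)$ has finitely many rational points,
and these can be computed, as can the singular points of any component.
By the Fact, we are left with an absolutely irreducible curve with $g = 0$ and $s \in \{1,2\}$.
It is rational by Tsen's theorem.
Let $L'$ be the field of definition of the points at infinity, of degree at most $2$ over $\Qbar(Z)$.
We can find a parameter $u$ such that $x, y \in L'[u]$ if $s = 1$, and $x, y \in L'[u, u\inv]$ if $s = 2$.
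The rational points of the smooth affine model are given by $u \in L'$,
where $u \neq 0$ if $s = 2$, and $u$ has norm $1$ if $L' \neq \Qbar(Z)$.

Let $\nu$ be a finite place of $L'$.
Outside a computable finite set of places, $x$ and $y$ are integral at $\nu$ exactly when
$\nu(u) \geq 0$ (for $s=1$) or $\nu(u) = 0$ (for $s=2$).
At each remaining place, integrality bounds $\nu(u)$ from below, and also from above if $s = 2$.
For a polynomial $f$, an inequality $\nu(f(u)) \geq c$ defines a finite union of discs around the roots of $f$.
So the admissible $u$ form a computable finite union of discs if $s = 1$,
and of sets $\{u \mid \nu(\alpha u) = 0, \ \nu(\alpha u - 1) \geq j\}$ with $j \geq 0$ if $s = 2$.
For $s = 1$, the Chinese Remainder Theorem gives a solution if and only if none of these unions is empty.

For $s = 2$, there are finitely many possibilities for the finite part of the divisor of $u$.
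If $L'$ has one place at infinity, this bounds the degrees of $x$ and $y$.
Otherwise the divisor of $u$ is $E + n(\infty_1 - \infty_2)$, with $E$ in a finite list of divisors of degree zero.
We can determine the $n$ for which this divisor is principal:
if $\infty_1 - \infty_2$ is torsion in the Jacobian, which is decidable, the answer is periodic in $n$,
and if not, the canonical height bounds $|n|$.
An element of norm $1$ is determined up to sign by its divisor.
So the candidates are $u = u_0 \omega^n$ with $n \in \Z$,
where $u_0$ runs over a computable finite set and $\omega$ is a computable unit of norm $1$, possibly $\omega = 1$.

It remains to decide finitely many systems of inequalities $\nu(\alpha \omega^n - 1) \geq j$, with $\nu(\alpha) = 0$ and $j \geq 1$.
Each of them amounts to an equation $\bar\alpha \bar\omega^n = 1$ in the residue field $\Qbar$
and, after taking logarithms of power series, linear equations in $n$.
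The solutions form a computable arithmetic progression, a single integer or the empty set.
We can decide whether finitely many such sets have a common element.
\end{proof}

\end{document}
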